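# Efficient Exact Clustering in the Popularity Adjusted Block Model with an Unknown and Growing Number of Communities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study community recovery in the Popularity Adjusted Block Model (PABM) when the number of communities $K$ is unknown and may grow polynomially with the number of nodes $n$. The popularity parameters are deterministic and bounded away from zero and infinity. The linear independence condition of Noroozi, Rimal and Pensky turns out not to identify the communities, so we measure identifiability by the margin of their least squares criterion. For a constant margin, we recover $K$ and every label once the average degree exceeds a constant multiple of $K\log n$. Methods that must separate all $K^2$ eigenvalues of the model from the noise need degree of order $K^2$. Our procedure takes polynomial time under a quantitative version of linear independence, and time $n^{O(1)}K^{O(\log K)}$ with no rank condition at all. When the margin is an inverse polynomial in $K$, recovery is NP-hard, even in dense networks where it is statistically possible.

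**AMS (2000) Subject Classification:** Primary: 62H30. Secondary: 05C80, 68Q17.

## 1 Introduction

Partitioning a network into communities is a basic task of statistical network analysis; see [1] for a survey. Let $A\in\{0,1\}^{n\times n}$ be the adjacency matrix of an undirected network without loops, with independent entries $A_{ij}\sim\mathrm{Bernoulli}(P_{ij})$, $i<j$. The nodes form communities $\mathcal N_1,\dots,\mathcal N_K$ of sizes $n_1,\dots,n_K$, and $c_i$ denotes the community of node $i$.

In the Stochastic Block Model, $P_{ij}$ depends only on $(c_i,c_j)$. The Degree Corrected Block Model [12] adds one parameter per node. The PABM of Sengupta and Chen [18] gives each node a separate popularity in each community:
$$P_{ij}=\rho\,V_{i,c_j}V_{j,c_i}.\tag{1.1}$$
Here $V\in\mathbb R_+^{n\times K}$, and $\rho\le1$ controls sparsity, so that the average degree has order $d=n\rho$.

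Noroozi, Rimal and Pensky [17] observed that (1.1) makes every block of $P$ a rank one matrix. They set out to handle an unknown and growing $K$, and bounded the errors of a least squares estimator that searches over all partitions. For computation they proposed Sparse Subspace Clustering, whose accuracy under Bernoulli noise they left open. Their tractable method thus came without a guarantee.

Later work has been mainly spectral. Koo, Tang and Trosset [13] clustered the $K^2$ leading eigenvectors, for fixed $K$ and random popularity. Yuan, Liu, Li and Xue [21] proved exact recovery for deterministic popularity, assuming that $P$ has rank $K^2$ and that the rows of its eigenvector matrix satisfy an angle condition. Bhadra, Tang and Sengupta [6] proved exact recovery for the minimizer of a subspace criterion, with $K$ known and fixed. Dreveton, Liu, Grossglauser and Thiran [9] studied the optimal error exponent.

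The spectral approach has a built-in limit. The $K^2$-th singular value of $P$ is at most $\|P\|_F/K\lesssim d/K$, whereas $A-P$ has norm of order $\sqrt d$. Separating all $K^2$ eigenvalues from the noise therefore requires $d\gtrsim K^2$. In contrast, the leading term in the sparse estimation bound of [17] is small as soon as $d\gg K$.

The purpose of this paper is to reach the scale $d\approx K$ efficiently, for worst-case popularity and unknown $K$. We obtain three results.

First, linear independence of the popularity vectors does not identify the communities (Proposition 1). We use instead the margin $\gamma$ of the least squares criterion, which is positive exactly when the partition is identifiable.

Second, for a constant margin we recover the partition exactly when $d\ge CK\log n$ (Theorem 1). The running time is polynomial if the popularity vectors are well conditioned, or if their ratios are sufficiently diverse. With no assumption beyond the margin, the time is $n^{O(1)}K^{O(\log K)}$. This is still polynomial for all $K\le\exp(\sqrt{\log n})$.

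Third, the running time cannot depend polynomially on $1/\gamma$ unless $\mathrm{NP}=\mathrm{RP}$ (Theorem 2).

The procedure rests on two facts. The entrywise logarithm of $P$ has rank at most $2K$, and the difference of two of its rows from one community is constant on every community. Moreover, under well-conditioned popularity, $O(K)$ eigenvectors and a constant number of guessed nodes locate one whole community, which then reveals all the others.

Several tools are borrowed. Nuclear norm penalization is standard [16] and has been applied to networks through a link function [20]. Ratios of rows of $P$ appear in the detectability condition of [18]. Our misfit is the mean squared residue of biclustering [7]. Guessing a small sample follows [4], and averaging it is Maurey's empirical method. The pivot procedure comes from [3]. Splitting the data and refining a rough partition follow [14, 2, 10]. Sampling algorithms and hardness results for finding a single nearly rank one submatrix are given in [8].

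The paper is organized as follows. Section 2 treats identifiability, describes the procedure and states the main theorem. Section 3 gives the hardness result. Section 4 verifies the assumptions for random popularity. Section 5 contains the proofs.

## 2 Detectability and clustering

### 2.1 Notation

We write $\|\cdot\|$ for the Euclidean norm, and $\|\cdot\|_{op}$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms. For a matrix $B$, $B_j$ is its $j$-th column and $\sigma_j(B)$ its $j$-th largest singular value. The following condition is in force throughout.

**Assumption A0.** $K\ge2$ and, for some $b,\beta\ge1$, one has $e^{-b}\le V_{ik}\le e^b$ and $n_k\ge n/(\beta K)$ for all $i,k$.

Constants denoted by $C$, and those hidden in $O(\cdot)$, depend only on $b$ and $\beta$ unless stated otherwise.

For $z\in[K]^n$, let $\mathrm{Err}(z,c)$ be the proportion of nodes with $z_i\ne c_i$, minimized over permutations of the labels. Let $Q_z$ be the orthogonal projection onto the vectors that are constant on the classes of $z$, and put $Q=Q_c$. Let $Z\in\{0,1\}^{n\times K}$ be the membership matrix of $c$. Define
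$$L_{ik}=\log V_{ik},\qquad M=(I-Q)L,\qquad X_{ij}=\log(P_{ij}/\rho)=L_{i,c_j}+L_{j,c_i}.$$
Then $X=LZ^T+ZL^T$ has rank at most $2K$, and $|X_{ij}|\le2b$.

### 2.2 Detectability of clusters

Let $V^{(k)}$ be the $n_k\times K$ matrix formed by the rows of $V$ in $\mathcal N_k$. Assumption A1\* of [17] requires each $V^{(k)}$ to have linearly independent columns. We use its quantitative form.

**Assumption A1($\kappa$).** For some $\kappa\in(0,1]$ and every $k$, $\sigma_K^2(V^{(k)})\ge\kappa n_k$.

This condition does not determine the communities.

**Proposition 1.** *Let $K\ge2$ and let $K^2$ divide $n$. There is a positive matrix $P$ that has the form (1.1) for two partitions $c$ and $y$ into $K$ equal classes, with $\mathrm{Err}(y,c)=1-1/K$, such that both representations satisfy A1($\kappa$) for some $\kappa>0$. If $K$ is a power of 4, one can take $\kappa=1$ and all popularity parameters in $\{1,3\}$.*

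Consequently, the uniqueness claim in Lemma 1 and the recovery claim in Theorem 4 of the arXiv version of [17] need a further hypothesis. To formulate one, define the misfit of a partition $z$ by
$$\Phi(z)=n^{-2}\,\|(I-Q_z)X(I-Q_z)\|_F^2 .$$
Up to constants, this is the population criterion of [17].

**Lemma 1.** *Let $P^{(k,l)}(z)$ be the blocks of $P$ under $z$. Then*
$$C^{-1}\Phi(z)\le d^{-2}\sum_{k,l}\Big(\|P^{(k,l)}(z)\|_F^2-\|P^{(k,l)}(z)\|_{op}^2\Big)\le C\,\Phi(z).$$

**Assumption A2($\gamma$).** For some $\gamma\in(0,1]$, $\Phi(z)\ge\gamma\,\mathrm{Err}(z,c)$ for all $z\in[K]^n$.

By Lemma 1, A2 holds for some $\gamma>0$ if and only if $c$ is the only partition into at most $K$ classes whose blocks have rank one. No identifiable model is thus excluded, and $\gamma$ quantifies the identifiability.

Our last condition is an alternative to A1 that does not involve rank. Like the detectability condition of [18], it asks that ratios of popularity parameters take many values. Call $(i,i')$ an *inner pair* if $i$ is uniform on $[n]$ and $i'$ is uniform on the community of $i$.

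**Assumption A3($\alpha,\tau$).** For some $\alpha,\tau\in(0,1]$ and all $k\ne l$, an inner pair satisfies
$$\mathbb P\big(|L_{ik}-L_{il}-L_{i'k}+L_{i'l}|\le\tau\big)\le K^{-\alpha}.$$

### 2.3 The clustering procedure

The procedure has three versions: (i) uses A2 only, (ii) uses A2 and A1, and (iii) uses A2 and A3. It receives $\rho$, $b$, $\beta$ and the parameters of these assumptions, but not $K$. It involves constants $\epsilon_0$ (small) and $C_0,C_1$ (large) that depend on $b$ and $\beta$. Put $\delta=\epsilon_0\gamma$.

We need one subroutine. Given points $p_1,\dots,p_n$, **Pivot**$(s,K')$ scans the nodes in uniformly random order. Each node that is still unassigned opens a class, which consists of all unassigned nodes within distance $s/5$ of it. At the end, the $K'$ largest classes are kept and all other nodes are added to one of them.

**Algorithm 1.**

**Step 0 (splitting).** Independently give each pair of nodes one of the colors $1,2,3,4$, with probability $\delta$ each, or no color. Let $A^{(t)}$ keep the entries of $A$ on the pairs of color $t$ and be zero elsewhere. Put $B^{(t)}=A^{(t)}/(\delta_t\rho)$, where $\delta_t=\delta/(1-(t-1)\delta)$.

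**Step 1 (estimation on the logarithmic scale).** With $\lambda=C_0\sqrt{\delta d}$, let $\hat X$ minimize the convex function
$$\sum_{i,j}\big(\delta\rho\,e^{Y_{ij}}-A^{(1)}_{ij}Y_{ij}\big)+\lambda\|Y\|_*$$
over symmetric $Y$ with $\max_{ij}|Y_{ij}|\le2b$. Define $\hat\Phi$ like $\Phi$, with $\hat X$ in place of $X$.

**Step 2 (candidates).** For $K'=2,3,\dots$ in turn, perform $\lceil20(e^{2b}\beta K')^R\log n\rceil$ independent trials of the following form.

- *Version (i).* Let $R=\lceil C_1\gamma^{-1}\log K'\rceil$ and $s=\sqrt\gamma/2$. Draw $2R$ independent uniform nodes $i_1,i_1',\dots,i_R,i_R'$. Run Pivot$(s,K')$ on the points
$$p_j=R^{-1/2}\big(\hat X_{i_tj}-\hat X_{i'_tj}\big)_{t\le R}.$$
- *Version (ii).* Let $R=\lceil C_1^2\kappa^{-3}\rceil$, $r=\lceil C_1K'\kappa^{-2}\rceil$ and $s^2=e^{-6b}\kappa/2$. Let $\Pi$ project onto the $r$ leading singular vectors of $A^{(1)}$. Draw $R$ independent uniform nodes $i_t$. For each $m\in[n]$, let $S$ index the $m$ largest coordinates of $\sum_t\Pi_{i_t}$, and run Pivot$(s,K')$ on the points
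$$p_j=m^{-1/2}\Big(\hat X_{ij}-m^{-1}\sum_{i'\in S}\hat X_{i'j}\Big)_{i\in S}.$$
- *Version (iii).* Proceed as in (i), with $R=\lceil4/\alpha\rceil$ and $s=\tau/\sqrt R$.

**Step 3 (selection).** Stop Step 2 at the first output $z$ with $\hat\Phi(z)\le\gamma\delta/4$. Keep $z$ and the current $K'$.

**Step 4 (final clustering).** For each class $S_l$ of $z$ and each node $j$, let $w_{lj}$ be the average of $B^{(2)}_{ij}$ over $i\in S_l$, clipped to $[e^{-2b},e^{2b}]$. Put
$$Y^{(t)}_{ij}=B^{(t)}_{ij}/w_{z_ij},\qquad t=3,4.$$
Let $\Pi'$ project onto the $4K'$ leading left singular vectors of $Y^{(3)}$, and let $J=\{i:\Pi'_{ii}>4K'/(\delta n)\}$. Define
$$q_j=\sum_{i\notin J}Y^{(4)}_{ij}\,\Pi'_i .$$
Join $j$ and $j'$ if $\|q_j-q_{j'}\|\le e^{-2b}\sqrt{\gamma n}/4$, and return the connected components.

As usual, we disregard the numerical error in the convex program and in the singular value decompositions, which can be made negligible in polynomial time.

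### 2.4 The clustering errors and the running time

**Theorem 1.** *Let A0 and A2($\gamma$) hold, and consider one of the following cases.*

| Version | Further assumption | $\eta$ | Running time |
|---|---|---|---|
| (i) | none | $\gamma$ | $n^{O(1)}K^{O(\gamma^{-1}\log K)}$ |
| (ii) | A1($\kappa$) | $\min(\gamma,\kappa)$ | $n^{O(1)}K^{O(\kappa^{-3})}$ |
| (iii) | A3($\alpha,\tau$) | $\min(\gamma,\alpha\tau^2)$ | $n^{O(1)}K^{O(1/\alpha)}$ |

*There is a constant $C_*$, depending only on $b$ and $\beta$, such that if*
$$d\ \ge\ C_*\,\eta^{-4}\,K\log n,\tag{2.1}$$
*then, with probability at least $1-1/n$, Algorithm 1 stops within the stated time and returns exactly the communities $\mathcal N_1,\dots,\mathcal N_K$.*

For constant $\gamma$ and $\kappa$, version (ii) gives exact recovery in polynomial time at degree $CK\log n$, however fast $K$ grows. For constant $\gamma$, and $\tau$ of order $K^{-\alpha}$ with $\alpha$ fixed, version (iii) takes polynomial time at degree $K^{1+O(\alpha)}\log n$, with no rank condition.

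**Remark 1 (Unknown sparsity).** Replacing $\rho$ by a number of the same order leaves $\Phi$ unchanged and alters only the constants $b$ and $\kappa$. One can use the observed edge density rounded to a power of two. With high probability it takes one of two deterministic values, and the theorem applies to both.

**Remark 2 (Scope).** For bounded $K$ and constant $\eta$, condition (2.1) is optimal up to a constant, since sparser networks have isolated nodes. For growing $K$, the level $d\asymp K$ is where individual popularity parameters become estimable, but we do not claim that it is necessary for clustering. The polynomials above can have large degree, and zero popularities are not covered. The theorem concerns a new procedure and makes no claim about Sparse Subspace Clustering of $A$.

## 3 Computational hardness

The running time of version (i) is exponential in $1/\gamma$. The next theorem shows that this cannot be improved to a polynomial, even when the data determine the communities.

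**Theorem 2.** *Fix $a>0$. Consider the models with $\rho=e^{-6}$ and $n\ge K^a$ that satisfy A0 with $b=3$, $\beta=2$, and A2 with $\gamma=K^{-10}/64$. Suppose that a randomized algorithm, given $A$ and $K$, runs in time polynomial in $n$ and recovers the communities with probability at least $1/2$ in all these models. Then $\mathrm{NP}=\mathrm{RP}$.*

If $a\ge42$ and $K$ is large, these models satisfy (2.1), so version (i) recovers their communities. The obstacle is therefore purely computational. We do not know whether the factor $K^{O(\log K)}$ in version (i) can be avoided for a constant margin.

## 4 An example: random popularity

Theorem 1 assumes no distribution for $V$. The next statement shows that typical popularity matrices meet its conditions with constants that do not depend on $K$.

**Proposition 2.** *Let the $L_{il}$ be independent, with values in $[-b,b]$ and densities bounded by $f$, and let the law of $L_{il}$ depend only on $(c_i,l)$. Assume that $n/(\beta K)\le n_k\le\beta n/K$ for all $k$. There are positive $C,\gamma,\kappa$, depending only on $(b,\beta,f)$, such that if $n\ge CK^2\log n$, then A1($\kappa$) and A2($\gamma$) hold with probability at least $1-1/n$.*

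Such networks are thus clustered exactly in polynomial time at degree $CK\log n$, for every unknown $K$ up to order $\sqrt{n/\log n}$. This is nearly the whole range in which A1 can hold, since A1 forces $n\ge K^2$. Edge densities within and between communities need not differ.

## 5 Proofs

The concentration inequalities (F1)–(F4) and Lemmas 2 and 3 are stated in Section 5.4.

### 5.1 Proof of Theorem 1

**Overview.** We first bound the error of $\hat X$. We then show that for $K'=K$ some trial produces a nearly correct partition, and that the margin excludes wrong partitions with $K'\le K$. Finally, we show that Step 4 corrects every remaining error.

The constants $C$ below do not depend on $\epsilon_0$, $C_1$ or $C_*$. We choose $\epsilon_0$ and $C_1$ first and $C_*$ last. Then (2.1) implies
$$\delta^2d\ge K\log n,\qquad \delta d\ge\epsilon_0C_*\eta^{-3}K\log n,\qquad \gamma n\ge128b^2.\tag{5.1}$$

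**Part 1. The error of $\hat X$.** Put $\Xi=A^{(1)}-\delta P$, $D=\hat X-X$ and $\Delta=n^{-2}\|D\|_F^2$. The diagonal of $\Xi$ is bounded by one. By (F1), with probability at least $1-n^{-5}$,
$$\|\Xi\|_{op}\le\lambda=C_0\sqrt{\delta d}.$$
We work on this event. Compare the objective of Step 1 at $\hat X$ and at $X$. Since the exponential is strongly convex on $[-2b,2b]$,
$$\tfrac12\delta\rho e^{-2b}\|D\|_F^2\le\langle\Xi,D\rangle+\lambda\big(\|X\|_*-\|\hat X\|_*\big).$$
Let $\Pi_X$ project onto the range of $X$, and put $D''=(I-\Pi_X)D(I-\Pi_X)$ and $D'=D-D''$. Then $D'$ has rank at most $4K$, $\|D'\|_F\le\|D\|_F$, and
$$\|\hat X\|_*\ge\|X\|_*+\|D''\|_*-\|D'\|_*,\qquad \langle\Xi,D\rangle\le\lambda\big(\|D'\|_*+\|D''\|_*\big).$$
The right-hand side of the comparison is thus at most $2\lambda\|D'\|_*\le4\lambda\sqrt K\|D\|_F$. Hence
$$\Delta\le CK/(\delta d).\tag{5.2}$$

**Part 2. One trial with $K'=K$.** Call the points $p_1,\dots,p_n$ *good* if there are centers $\theta_1,\dots,\theta_K$, at mutual distances at least $s$, such that
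$$\|p_j-\theta_{c_j}\|\le s/10\quad\text{for all but }C\Delta n/\eta\text{ nodes }j.$$
We claim that, given $A^{(1)}$, one trial produces good points with probability at least
$$\tfrac12(e^{2b}\beta K)^{-R}.\tag{5.3}$$
Note that $s^2\ge\eta/C$ in all three versions.

*Versions (i) and (iii).* Suppose first that the $(i_t,i'_t)$ are independent inner pairs. Put $\theta_k=R^{-1/2}(L_{i_tk}-L_{i'_tk})_{t\le R}$. The terms $L_{j,c_{i_t}}$ cancel in $X_{i_tj}-X_{i'_tj}$, so
$$p_j-\theta_{c_j}=R^{-1/2}(D_{i_tj}-D_{i'_tj})_{t\le R}.$$
Both nodes of an inner pair are uniform, so $\mathbb E\sum_j\|p_j-\theta_{c_j}\|^2\le4\Delta n$. With probability at least $3/4$ the sum is at most $16\Delta n$. In that case at most $1600\Delta n/s^2$ nodes are farther than $s/10$ from their center.

For $k\ne l$, $\|\theta_k-\theta_l\|^2$ is the average of the $R$ independent variables
$$\xi_t=(L_{i_tk}-L_{i_tl}-L_{i'_tk}+L_{i'_tl})^2\in[0,16b^2].$$
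In version (i), Lemma 2 gives $\mathbb E\xi_t=2\|M_k-M_l\|^2/n\ge\gamma/2$. By Chernoff's bound, the average falls below $s^2=\gamma/4$ with probability at most $\exp(-R\gamma/(256b^2))\le K^{-4}$. In version (iii), the average falls below $s^2=\tau^2/R$ only if every $\xi_t\le\tau^2$, which has probability at most $K^{-\alpha R}\le K^{-4}$.

A union bound over $k<l$ shows that the points are good with probability at least $1/2$. The density of an inner pair relative to a uniform pair is at most $\max_kn/n_k\le\beta K$. This proves (5.3).

*Version (ii).* We begin by finding, for each $k$, a vector supported on $\mathcal N_k$ that lies close to the range of $\Pi$. By A1, for each $l$ there is $g^{(l)}\in\mathbb R^{\mathcal N_l}$ such that $(V^{(l)})^Tg^{(l)}$ is the $k$-th coordinate vector and $\|g^{(l)}\|^2\le1/(\kappa n_l)$. Concatenate these vectors into $g\in\mathbb R^n$. Then $\|g\|^2\le\beta K^2/(\kappa n)$, and $h=Pg/(\rho K)$ has coordinates
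$$h_i=\frac1K\sum_lV_{il}\sum_{j\in\mathcal N_l}V_{j,c_i}g_j=\mathbb 1\{c_i=k\}\,\frac1K\sum_lV_{il}.$$
So $h$ vanishes outside $\mathcal N_k$ and takes values in $[e^{-b},e^b]$ on $\mathcal N_k$.

Weyl's inequality and the bound $\sigma_{r+1}(P)\le\|P\|_F/\sqrt r$ give
$$\|(I-\Pi)\delta P\|_{op}\le\sigma_{r+1}(\delta P)+2\|\Xi\|_{op}\le C\big(\delta d/\sqrt r+\sqrt{\delta d}\big).$$
Using $n\le\beta Kn_k$, we obtain
$$\|(I-\Pi)h\|^2\le C\,n_k\,\frac K\kappa\Big(\frac1r+\frac1{\delta d}\Big)\le\frac{C\kappa n_k}{C_1},\tag{5.4}$$
where the last step uses (5.1) with $C_*$ large.

Now fix a community $k$ such that
$$\sum_{i\in\mathcal N_k}\Pi_{ii}\le\frac{3r}K,\qquad\sum_{i\in\mathcal N_k}\|D_i\|^2\le\frac{3\Delta n^2}K.\tag{5.5}$$
One exists, because each inequality fails for fewer than $K/3$ communities.

Suppose first that the $i_t$ are drawn independently from the distribution $h/\|h\|_1$. The vector $y=\|h\|_1R^{-1}\sum_t\Pi_{i_t}$ has mean $\Pi h$, and
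$$\mathbb E\|y-\Pi h\|^2\le\frac{\|h\|_1}R\sum_ih_i\Pi_{ii}\le\frac{Cn_kr}{KR}\le\frac{C\kappa n_k}{C_1}.$$
Together with (5.4), this gives $\|y-h\|^2\le C\kappa n_k/C_1$ with probability at least $1/2$.

On this event take $m=n_k$, so that $S$ indexes the $n_k$ largest coordinates of $y$. Match each $u\in S\setminus\mathcal N_k$ with a distinct $v\in\mathcal N_k\setminus S$. Since $y_u\ge y_v$, $h_u=0$ and $h_v\ge e^{-b}$, every such pair contributes at least $e^{-2b}/2$ to $\|y-h\|^2$. For large $C_1$ it follows that
$$\frac{16b^2|S\setminus\mathcal N_k|}m=\frac{16b^2|\mathcal N_k\setminus S|}m\le\frac{s^2}{200}.\tag{5.6}$$

Let $\theta_l$ be the vector $m^{-1/2}(L_{il})_{i\in S}$, centered to have mean zero. Then $p_j-\theta_{c_j}$ is the centered version of
$$m^{-1/2}\big(\hat X_{ij}-L_{i,c_j}-L_{jk}\big)_{i\in S}.$$
The entry in parentheses equals $D_{ij}$ if $i\in\mathcal N_k$, and is at most $4b$ in absolute value otherwise. Hence
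$$\|p_j-\theta_{c_j}\|^2\le m^{-1}\sum_{i\in\mathcal N_k}D_{ij}^2+s^2/200 .$$
By (5.5), the first term exceeds $s^2/200$ for at most $600\beta\Delta n/s^2$ nodes $j$.

It remains to separate the centers. For $l\ne l'$, let $x\in[-2b,2b]$ be the mean of $L_{il}-L_{il'}$ over $S$. Both $V_{il}$ and $e^xV_{il'}$ are at most $e^{3b}$, so A1 gives
$$\sum_{i\in\mathcal N_k}(L_{il}-L_{il'}-x)^2\ge e^{-6b}\sum_{i\in\mathcal N_k}(V_{il}-e^xV_{il'})^2\ge e^{-6b}\kappa m=2s^2m.$$
Each term on the left is at most $16b^2$. By (5.6), $\|\theta_l-\theta_{l'}\|^2\ge s^2$, and so the points are good. The density of $h/\|h\|_1$ relative to the uniform distribution is at most $e^{2b}\beta K$. This proves (5.3).

**Part 3. Selection.** By (5.3) and Lemma 3, with probability at least $1-n^{-5}$ some trial with $K'=K$ outputs a partition $z^0$ with $\mathrm{Err}(z^0,c)\le C\Delta/\eta$.

Relabel $z^0$ optimally. The matrix with entries $L_{i,z^0_j}+L_{j,z^0_i}$ is annihilated by the map $Y\mapsto(I-Q_{z^0})Y(I-Q_{z^0})$. It differs from $X$ only in the rows and columns of misclassified nodes. Therefore
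$$\Phi(z^0)\le32b^2\,\mathrm{Err}(z^0,c)\le C\Delta/\eta.$$
By (5.1) and (5.2), both $\Phi(z^0)$ and $\Delta$ are at most $\gamma\delta/16$ when $C_*$ is large. For every $z$,
$$\big|\hat\Phi(z)^{1/2}-\Phi(z)^{1/2}\big|\le\Delta^{1/2}.$$
So $z^0$ passes the test of Step 3, and the algorithm stops at some $K'\le K$. The bounds on the running time follow.

The selected partition $z$ has at most $K$ classes and satisfies $\Phi(z)\le\gamma\delta$. By A2,
$$\mathrm{Err}(z,c)\le\delta.\tag{5.7}$$
At least $K-K'$ communities are entirely misclassified by $z$, so $K-K'\le\beta\delta K$. For small $\epsilon_0$ this gives $K/2\le K'\le K$.

**Part 4. Exact recovery.** Relabel $z$ so that $E=\{i:z_i\ne c_i\}$ has at most $\delta n$ elements.

Let $\mathcal F_t$ be generated by the sets of pairs of colors $1,\dots,t$, the entries of $A$ on these pairs, and the random choices in Step 2. Then $z$ is $\mathcal F_1$-measurable, $w$ is $\mathcal F_2$-measurable, and $\Pi'$ and $J$ are $\mathcal F_3$-measurable. Given $\mathcal F_{t-1}$, the entries $B^{(t)}_{ij}$, $i<j$, are independent. They are bounded by $1/(\delta\rho)$ and have variances at most $C/(\delta\rho)$. The conditional mean of $B^{(t)}_{ij}$ is $0$ if the pair has a color smaller than $t$, and $e^{X_{ij}}$ otherwise.

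Let $O_j$ consist of $j$ and all $i$ such that the pair $\{i,j\}$ has color 1, 2 or 3. By Chernoff's bound, $|O_j|\le7\delta n$ for all $j$ with probability at least $1-n^{-4}$.

Let $\bar V_{lk}$ be the average of $V_{ik}$ over $i\in\mathcal N_l$, and define
$$w^*_{lj}=V_{jl}\bar V_{l,c_j},\qquad\mu_k(i)=V_{ik}/\bar V_{c_i,k}.$$
Then $w^*_{lj}$ is the average of $e^{X_{ij}}$ over $i\in\mathcal N_l$, and
$$e^{X_{ij}}=\mu_{c_j}(i)\,w^*_{c_ij}.\tag{5.8}$$
Since $(I-Q)\log\mu_k=M_k$ and $\mu_k(i)\ge e^{-2b}$, Lemma 2 yields
$$\|\mu_k-\mu_l\|\ge e^{-2b}\|M_k-M_l\|\ge e^{-2b}\sqrt{\gamma n}/2,\qquad k\ne l.\tag{5.9}$$
We shall prove that
$$\max_j\|q_j-\mu_{c_j}\|^2\le C\delta n.\tag{5.10}$$
For small $\epsilon_0$, the right-hand side is less than $e^{-4b}\gamma n/64$. By (5.9), Step 4 then joins two nodes if and only if they belong to the same community.

*The normalizing factors.* For a nonempty class $S_l$, let $\bar w_{lj}$ be the mean of the unclipped average in Step 4, given $\mathcal F_1$. Comparing sums over $S_l$ and $\mathcal N_l$ gives
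$$|S_l|\,|\bar w_{lj}-w^*_{lj}|\le e^{2b}\big(2|S_l\triangle\mathcal N_l|+|S_l\cap O_j|\big).$$
Both $\bar w_{lj}$ and $w^*_{lj}$ lie in $[0,e^{2b}]$, so $\sum_l|S_l|(\bar w_{lj}-w^*_{lj})^2\le C\delta n$.

Put $x_l=\log n/(\delta\rho|S_l|)$. By (F2), with probability at least $1-n^{-3}$, every unclipped average is within $C(\sqrt{x_l}+x_l)$ of $\bar w_{lj}$. The clipping interval is bounded and contains $w^*_{lj}$, so
$$(w_{lj}-w^*_{lj})^2\le C\big((\bar w_{lj}-w^*_{lj})^2+x_l\big).$$
Summing over $l$ and using (5.1), we find for every $j$ that
$$\sum_l|S_l|(w_{lj}-w^*_{lj})^2\le C\delta n+\frac{CK\log n}{\delta\rho}\le C\delta n.$$

Let $\bar Y^{(t)}=\mathbb E(Y^{(t)}\mid\mathcal F_{t-1})$. Its entries are bounded by $e^{4b}$. By (5.8), for $i\notin E\cup O_j$ we have $\bar Y^{(t)}_{ij}=\mu_{c_j}(i)\,w^*_{c_ij}/w_{c_ij}$. Hence
$$\max_j\|\bar Y^{(t)}_j-\mu_{c_j}\|^2\le C\delta n,\qquad t=3,4.\tag{5.11}$$

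*The projection preserves every $\mu_k$.* Apply (F1), given $\mathcal F_2$, to the upper and lower triangular parts of $Y^{(3)}-\bar Y^{(3)}$. With probability at least $1-2n^{-5}$,
$$\|Y^{(3)}-\bar Y^{(3)}\|_{op}^2\le Cn/(\delta\rho).$$
By (5.11), $\bar Y^{(3)}$ is within squared Frobenius distance $C\delta n^2$ of a matrix of rank at most $K$. Thus $\sigma_{2K+1}^2(\bar Y^{(3)})\le C\delta n^2/K$. Since $4K'\ge2K$, Weyl's inequality gives
$$\|(I-\Pi')\bar Y^{(3)}\|_{op}^2\le C\Big(\frac{\delta n^2}K+\frac n{\delta\rho}\Big).$$
Let $u$ equal $1/n_k$ on $\mathcal N_k$ and zero elsewhere. Then $\|u\|^2\le\beta K/n$, and (5.11) gives $\|\bar Y^{(3)}u-\mu_k\|^2\le C\delta n$. Therefore, for every $k$,
$$\|(I-\Pi')\mu_k\|^2\le C\Big(\delta n+\frac K{\delta\rho}\Big)\le C\delta n.\tag{5.12}$$

*The noise in $q_j$.* Since $\mathrm{Tr}\,\Pi'=4K'$, we have $|J|\le\delta n$. By (5.11) and (5.12),
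$$\|\mathbb E(q_j\mid\mathcal F_3)-\mu_{c_j}\|^2\le C\delta n.$$
Given $\mathcal F_3$, the vector $q_j-\mathbb E(q_j\mid\mathcal F_3)$ is a sum of independent centered vectors. Their total variance is at most $CK/(\delta\rho)$. By the definition of $J$, each has norm at most $C(\delta\rho)^{-1}\sqrt{K/(\delta n)}$. By (F2) and (5.1), with probability at least $1-n^{-4}$, for all $j$,
$$\|q_j-\mathbb E(q_j\mid\mathcal F_3)\|\le C\sqrt{\frac{K\log n}{\delta\rho}}+C\,\frac{\sqrt K\log n}{\delta\rho\sqrt{\delta n}}\le C\sqrt{\delta n}.$$
This proves (5.10). The failure probabilities add up to less than $1/n$. ∎

### 5.2 Proof of Theorem 2

**Overview.** Each vertex of a graph is represented by two types of nodes. The two types may share a community, but adjacent vertices cannot both use this option. The smallest number of communities then corresponds to a maximum independent set.

**The source problem.** Finding a maximum independent set is NP-hard under randomized reductions even when that set is unique. Indeed, given a graph on $N_0$ vertices, draw independent uniform weights $\omega_v\in[2N_0]$ and replace each vertex $v$ by $2N_0^2+\omega_v$ nonadjacent copies. The maximum independent sets of the new graph correspond to the heaviest maximum independent sets of the old one. By the isolation lemma [15], the heaviest member of a set family under such weights is unique with probability at least $1/2$.

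So let $G$ be a graph on $[N]$ with adjacency matrix $(G_{vw})$ and a unique maximum independent set $I_*$.

**The construction.** A *type* is a pair $(v,x)$ with $v\in\{0,\dots,N\}$ and $x=\pm1$. Define a symmetric matrix on types by
$$X_{(v,x),(w,y)}=\begin{cases}2,&v=w,\\ G_{vw}\,xy,&v\ne w,\ v,w\ge1,\\ xw/N,&v=0,\ w\ge1.\end{cases}$$
Take $m=(2N+2)^{\lceil a\rceil}$ nodes of each type, and put $P_{ij}=e^{-6}e^{X_{ij}}$. The network can be sampled in polynomial time, up to negligible error, without knowing $I_*$.

Define the contrast
$$\Gamma(t,t';u,u')=X_{tu}-X_{tu'}-X_{t'u}+X_{t'u'}.$$
A nonzero contrast is at least $1/N$ in absolute value. Call a partition of the types *valid* if $\Gamma=0$ whenever $t,t'$ share a class and $u,u'$ share a class.

If $t$ and $t'$ belong to different vertices, then $\Gamma(t,t';t,t')=4-2X_{tt'}\ne0$. A valid partition can therefore only merge the two types of a vertex. The contrast between merged vertices $v$ and $w$ is $\pm4G_{vw}$ if $v,w\ge1$, and zero if one of them is $0$. Hence a partition is valid exactly when its merged vertices in $[N]$ are independent. The unique valid partition with the fewest classes merges $\{0\}\cup I_*$. It has $K=2N+1-|I_*|\ge N+1$ classes, and we take it as $c$.

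Validity makes every block of $X$ the sum of a row term and a column term. So (1.1) holds, with $L_{il}$ equal to the mean of $X_{ij}$ over $j\in\mathcal N_l$ minus half the mean of the block. Then $|L_{il}|\le3$ and $n_k\ge m\ge n/(2K)$, which gives A0. Also $n\ge K^a$.

We note that any two types $t,t'$ in different communities have a nonzero contrast with some merged vertex. If they belong to vertices $v\ne v'$, the contrast with vertex $0$ is $\pm2(v-v')/N$. If they belong to the same vertex $v$, then $v\notin I_*$ has a neighbor in $I_*$, and the contrast with this neighbor is $\pm4$.

**The margin.** Fix $z\in[K]^n$. For a $p\times q$ block, the squared norm after centering the rows and columns equals $(4pq)^{-1}$ times the sum of all squared contrasts in the block. Therefore
$$\Phi(z)\ge\frac1{4n^4}\sum_{z_i=z_{i'},\ z_j=z_{j'}}\Gamma(i,i';j,j')^2.$$
For each type $t$, choose a class $S(t)$ of $z$ that contains at least $m/K$ nodes of this type. Note that $m/(Kn)\ge1/(2K^2)$ and $N\le K$.

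If the partition $t\mapsto S(t)$ of the types is not valid, at least $(m/K)^4$ quadruples have a nonzero contrast. Then $\Phi(z)\ge K^{-10}/64$.

Otherwise this partition coincides with $c$ and uses all $K$ classes. At least $n\,\mathrm{Err}(z,c)$ nodes $i$ lie outside the class chosen for their type. Each of them lies in $S(t')$ for some type $t'$ of another community. By the preceding observation, it is the first index of at least $(m/K)^3$ quadruples with a nonzero contrast. Then $\Phi(z)\ge\mathrm{Err}(z,c)\,K^{-8}/32$.

So A2 holds with $\gamma=K^{-10}/64$. Run the assumed algorithm for each of the at most $N+1$ possible values of $K$. For the correct value it reveals $I_*$ with probability bounded away from zero. Since independence of a set can be checked, $\mathrm{NP}=\mathrm{RP}$. ∎

### 5.3 Proofs of Propositions 1 and 2

**Proof of Proposition 1.** Give $n/K^2$ nodes to each pair $(c_i,y_i)\in[K]^2$. Let $H$ be an invertible $K\times K$ matrix with positive entries, and put, for a small enough $\rho$,
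$$P_{ij}=\rho\,H_{y_ic_j}H_{y_jc_i}.$$
This is (1.1) with communities $c$ and $V_{il}=H_{y_il}$. It is also (1.1) with communities $y$ and $V_{il}=H_{lc_i}$. In both cases $\sigma_K^2(V^{(k)})=n_k\sigma_K^2(H)/K$.

For $K=4^m$, take $H=2\cdot1_K1_K^T+(1_41_4^T-2I_4)^{\otimes m}$. Its entries lie in $\{1,3\}$, and its eigenvalues are $2K+\sqrt K$ and $\pm\sqrt K$. ∎

**Proof of Proposition 2.** Here the constants may also depend on $f$. Each $L_{il}$ has variance at least $v=1/(12f^2)$, so each $V_{il}$ has variance at least $e^{-2b}v$. The rows of $V^{(k)}$ are independent, have squared norms at most $Ke^{2b}$, and have second moment matrix at least $e^{-2b}vI$. Since $n_k\ge CK\log n$, (F4) gives A1 with $\kappa=\min(1,e^{-2b}v/2)$.

We turn to A2. Put $W=L-\mathbb EL$. By Hoeffding's inequality and (F3), with probability at least $1-n^{-2}$,
$$\|(I-Q)(W_k-W_l)\|^2\ge vn\quad\text{for all }k\ne l.\tag{5.13}$$

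For $z\in[K]^n$, let $\tilde Q$ project onto the vectors that are constant on the cells $\{z=l\}\cap\mathcal N_k$. Then $(I-\tilde Q)X=(I-\tilde Q)WZ^T$. The matrix $\Lambda=Z^T(I-Q_z)Z$ has zero row sums, and off-diagonal entries $-a_{kl}$, where
$$a_{kl}=\sum_S|S\cap\mathcal N_k|\,|S\cap\mathcal N_l|/|S|$$
and $S$ runs over the classes of $z$. Consequently,
$$n^2\Phi(z)\ge\|(I-\tilde Q)WZ^T(I-Q_z)\|_F^2=\sum_{k<l}a_{kl}\,\|(I-\tilde Q)(W_k-W_l)\|^2.\tag{5.14}$$
Moreover,
$$2\sum_{k<l}a_{kl}=\mathrm{Tr}\,\Lambda\ge U:=\sum_S\Big(|S|-\max_k|S\cap\mathcal N_k|\Big).$$

Assign to each class a community attaining this maximum. If $q$ communities remain unassigned, then $qn/(\beta K)\le U$. Dropping at most $q$ classes makes the assignment injective, and loses at most $q\beta n/K$ further nodes. Hence
$$n\,\mathrm{Err}(z,c)\le(1+\beta^2)\,\mathrm{Tr}\,\Lambda.\tag{5.15}$$
It suffices to bound the right-hand side of (5.14) from below by a constant multiple of $n\,\mathrm{Tr}\,\Lambda$. Put $\delta_0=v/(128b^2)$, and let $K_0$ be a large constant.

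*Case 1: $\mathrm{Err}(z,c)\le\delta_0$.* The correctly classified part of each community is a cell. Removing one node lowers a centered sum of squares of $W_k-W_l$ by at most $64b^2$. By (5.13), every squared norm in the sum (5.14) is at least $vn/2$.

*Case 2: $\mathrm{Err}(z,c)>\delta_0$ and $K\ge K_0$.* The map $W\mapsto\tilde QW$ is a projection of rank at most $K^3$. By (F3) and a union bound over the $K^n$ labelings, with probability at least $1-n^{-2}$,
$$\|\tilde QW\|_F^2\le C(K^3+n\log K)\quad\text{for all }z.$$
Since $\|\Lambda\|_{op}\le\beta n/K$, (5.13) shows that (5.14) is at least
$$\frac{vn}2\,\mathrm{Tr}\,\Lambda-Cn^2\Big(\frac{K^2}n+\frac{\log K}K\Big).$$
By (5.15), $\mathrm{Tr}\,\Lambda\ge\delta_0n/(1+\beta^2)$. The second term is therefore at most half of the first when $K_0$ and $n/K^2$ are large.

*Case 3: $K<K_0$.* Within a community, the variables $W_{ik}-W_{il}$ are i.i.d. with density at most $f$. By the Dvoretzky–Kiefer–Wolfowitz inequality, with probability at least $1-n^{-2}$, no interval of length $1/(4fK_0)$ contains more than a proportion $1/(2K_0)$ of them, for any community and any $k\ne l$. A community has fewer than $K_0$ cells. So at least half of its nodes are at distance at least $1/(8fK_0)$ from their cell mean, and every squared norm in the sum (5.14) is at least $n/(128f^2K_0^2)$. ∎

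### 5.4 Supplementary statements and their proofs

We use the following published inequalities, in which $C$ is an absolute constant.

**(F1)** ([5], Corollary 3.12 and Remark 3.13.) Let an $n\times n$ matrix have independent centered entries, or be symmetric with independent centered entries above a zero diagonal. Suppose the entries are bounded by $U$ and have variances at most $\sigma^2$. With probability at least $1-n^{-5}$, its operator norm is at most $C(\sigma\sqrt n+U\sqrt{\log n})$.

**(F2)** ([19], Theorem 1.6.) Let $x_i$ be independent centered vectors of dimension at most $n$, with $\|x_i\|\le U$ and $\sum_i\mathbb E\|x_i\|^2\le v$. With probability at least $1-n^{-5}$, $\|\sum_ix_i\|\le C(\sqrt{v\log n}+U\log n)$.

**(F3)** ([11], Theorem 2.1.) Let $x$ have independent centered coordinates bounded by $U$, and let $\Pi$ be an orthogonal projection of rank $r$. With probability at least $1-e^{-t}$, $\|\Pi x\|^2\le CU^2(r+t)$.

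**(F4)** ([19], Theorem 1.1.) Let $Y_i$ be independent positive semidefinite $K\times K$ matrices with norms at most $U$ and $\sum_i\mathbb EY_i\succeq\mu I$. With probability at least $1-Ke^{-\mu/(8U)}$, $\sum_iY_i\succeq\mu I/2$.

**Proof of Lemma 1.** Let $B$ be a $p\times q$ block of $P/\rho$. Its contribution to $n^2\Phi(z)$ is the squared distance from $\log B$ to the additive matrices $u1^T+1v^T$. The difference $\|B\|_F^2-\|B\|_{op}^2$ is the squared distance from $B$ to the rank one matrices.

The nearest additive matrix has entries in $[-6b,6b]$, and its entrywise exponential has rank one. This gives the upper bound.

Conversely, the leading singular vectors $u,v$ of $B$ are positive by the Perron–Frobenius theorem. They satisfy $\sigma_1u=Bv$ and $\sigma_1v=B^Tu$, so the ratio of any two coordinates of either vector is at most $e^{4b}$. Since $\sigma_1/\sqrt{pq}\in[e^{-2b},e^{2b}]$, the entries of $\sigma_1uv^T$ lie in $[e^{-10b},e^{10b}]$. Its logarithm is additive, which gives the lower bound. ∎

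**Lemma 2.** *If A2($\gamma$) holds, $\gamma n\ge128b^2$ and all $n_k\ge2$, then $\|M_k-M_l\|^2\ge\gamma n/4$ for all $k\ne l$.*

These size conditions hold under (2.1).

**Proof.** Let $z$ move one node $j$ from $\mathcal N_k$ to $\mathcal N_l$, so that $\mathrm{Err}(z,c)\ge1/n$. Let $L'$ agree with $L$ except in row $j$, where
$$L'_{jm}=L_{jm}+n_m^{-1}\sum_{i\in\mathcal N_m}(L_{ik}-L_{il}).$$
The matrix $X'$ with entries $L'_{i,z_{i'}}+L'_{i',z_i}$ satisfies $(I-Q_z)X'(I-Q_z)=0$. It agrees with $X$ outside row and column $j$. For $i\ne j$ we have $X_{ij}-X'_{ij}=M_{ik}-M_{il}$, and $|X_{jj}-X'_{jj}|\le8b$. Hence
$$\gamma n\le n^2\Phi(z)\le2\|M_k-M_l\|^2+64b^2.\qquad∎$$

**Lemma 3.** *Let $\theta_1,\dots,\theta_K$ be at mutual distances at least $s$, and let $\|p_j-\theta_{c_j}\|\le s/10$ for all but $\nu n$ nodes. With probability at least $1/2$, the output $z$ of Pivot$(s,K)$ satisfies $\mathrm{Err}(z,c)\le6\nu$.*

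**Proof.** Let $G_k$ be the set of nodes of $\mathcal N_k$ that satisfy the bound, and call all other nodes bad. Nodes of the same $G_k$ are within distance $s/5$. Nodes of different sets $G_k$ are at distance at least $4s/5$. Let $F_k$ be the set of bad nodes within distance $s/5$ of $G_k$. The sets $F_k$ are disjoint.

If the first scanned node of $G_k\cup F_k$ belongs to $G_k$, it opens a class that contains $G_k$ and otherwise only bad nodes. For nonempty $G_k$, this fails with probability $|F_k|/(|G_k|+|F_k|)$. The expected total size of the sets $G_k$ for which it fails is thus at most $\sum_k|F_k|\le\nu n$.

So with probability at least $1/2$, the classes agree with $c$ outside a set of $3\nu n$ nodes. In that case some $K$ classes cover all but $3\nu n$ nodes, and so do the $K$ largest classes. The final reassignment therefore affects at most $3\nu n$ further nodes. ∎
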